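# Real symplectic hypersurfaces via the Lovász local lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gayet proved that a closed symplectic manifold with an antisymplectic involution contains invariant symplectic hypersurfaces. We give a short self-contained proof. We take a sum of peak sections with independent random coefficients and apply the Lovász local lemma twice, once on the real locus and once away from it. This replaces both difficult parts of Donaldson's method: the quantitative Sard theorem and the globalization by colours. The argument also gives Gayet's theorems on real parts and on real Lefschetz pencils.

## 1. Results and previous work

Let $(X^{2n},\omega)$ be a closed symplectic manifold and $c$ an involution with $c^*\omega=-\omega$. Let $\mathbb RX$ be the fixed set of $c$. A *hypersurface* is a closed submanifold of real codimension 2. The main theorem is [G, Théorème 1].

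**Theorem A (Gayet).** *There are a symplectic form $\tilde\omega$, as close to $\omega$ as we like and with $c^*\tilde\omega=-\tilde\omega$, and an integer $N\ge1$ with the following property. For every large $k$, the class $Nk[\tilde\omega]$ is Poincaré dual to a $c$-invariant hypersurface $Z_k$ that is symplectic for both $\omega$ and $\tilde\omega$. If $[\omega]$ is integral, one can take $\tilde\omega=\omega$ and $N=2$.*

Sections 2–5 contain the whole proof. Sections 6 and 7 prove Gayet's two complements [G, Théorèmes 2 and 4], whose terms are defined in Sections 2 and 7.

**Theorem B (Gayet).**

(a) *One can choose $Z_k$ disjoint from $\mathbb RX$.*

(b) *If $\mathbb RX\neq\emptyset$, one can instead choose $Z_k$ so that $Z_k\cap\mathbb RX$ has at least $\varepsilon k^{n/2}$ components, with $\varepsilon>0$ independent of $k$.*

(c) *For any real, asymptotically holomorphic, uniformly transverse sequence $(s_k)$, the set $s_k^{-1}(0)\cap\mathbb RX$ has $O(k^{n/2})$ components.*

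**Theorem C (Gayet).** *If $[\omega]$ is integral, $X$ has a real Lefschetz pencil.*

### Previous proofs

Gayet follows Donaldson [D1], who proved Theorem A without the involution. After the construction of peak sections, that method has three steps.

1. An approximately holomorphic function on a ball is approximated by a holomorphic function, and then by a polynomial of degree $O(\log\delta^{-1})$.
2. Yomdin-type bounds on the complexity of semialgebraic sets give a perturbation of size $\delta$ with transversality $\delta(\log\delta^{-1})^{-p}$ on the ball. Gayet shows that the perturbation can be chosen real.
3. The balls are coloured and treated one colour at a time, with decreasing perturbations. The number of colours must be balanced against the accumulated loss, which uses the logarithmic estimate of step 2.

The simplest version I know is Auroux's [A], written without an involution. He replaces the complexity bounds by a degree bound and a tube-volume estimate for complex algebraic hypersurfaces, and keeps steps 1 and 3. The same scheme underlies the symmetric construction near a Lagrangian in [AMP], the relative theorem of [M], the orbifold theorem of [GMZ], and the recent construction on curves in [HX].

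### What is new

The theorems are Gayet's. What is new is the proof of transversality, which uses none of steps 1–3. It comes down to the following count.

On a set of dimension $m$, it suffices to test transversality of size $r$ on an $r$-net. A random section fails each test with probability $O(r^{m+1})$, by linear algebra. Up to an error $O(r)$, each test involves only the coefficients within distance $O(\log r^{-1})$. So it interacts with $O((r^{-1}\log r^{-1})^m)$ other tests. Since
$$r^{m+1}\,(r^{-1}\log r^{-1})^m\longrightarrow0\qquad(r\to0),$$
the local lemma of Erdős and Lovász [EL] shows that all the tests can be passed at once. We include the short proof of that lemma, and we quote no result of asymptotically holomorphic theory.

Several ingredients are borrowed. Peak sections come from [D1], and the reading of transversality as nonvanishing of the 1-jet comes from [A]. Fixed loci are also treated separately in [AMP] and [GMZ]. Random almost holomorphic sections were studied in [SZ]. I know of no earlier use of the local lemma for this problem.

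## 2. Setting

**The form and the bundle.** Choose a closed form $\omega'$ near $\omega$ with rational class, and put $\tilde\omega=\frac12(\omega'-c^*\omega')$. If $[\omega]$ is rational, take $\omega'=\omega$. Polar decomposition with respect to a fixed $c$-invariant metric gives an $\tilde\omega$-compatible almost complex structure $J$ with $dc\circ J=-J\circ dc$. It depends continuously on $\tilde\omega$, so we may assume that $\omega(v,Jv)>0$ for $v\ne0$.

Choose $N_0$ with $N_0[\tilde\omega]$ integral, and a Hermitian line bundle $L_0$ with a unitary connection of curvature $-2\pi iN_0\tilde\omega$. Put
$$N=2N_0,\qquad L=L_0\otimes\overline{c^*L_0},\qquad \hat c(a\otimes\bar b)=b\otimes\bar a .$$
Then $L$ has curvature $-2\pi iN\tilde\omega$, and $\hat c$ is an antilinear isometric involution that covers $c$ and preserves the connection. For a section $s$ of $L^k$ put
$$\kappa s=\hat c\circ s\circ c,\qquad \operatorname{Re}s=\tfrac12(s+\kappa s).$$
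We call $s$ *real* if $\kappa s=s$. The zero set of a real section is $c$-invariant.

**The metric.** All norms and distances refer to the $c$-invariant metric $g_k=\pi Nk\,\tilde\omega(\cdot,J\cdot)$, and $k$ is large. We omit the index $k$ from sections. All constants and bounds are uniform in $k$ and in the points of $X$.

Since $c$ is an isometry with antilinear differential, $\mathbb RX$ is empty or a closed submanifold of dimension $n$. If $d(y,cy)\le1$, then $c$ reverses the unique shortest geodesic from $y$ to $cy$ and fixes its midpoint. Thus
$$d(y,cy)\le1\ \Longrightarrow\ d(y,\mathbb RX)\le d(y,cy).\tag{1}$$

Let $(M,m)$ be $(X,2n)$ or $(\mathbb RX,n)$. A ball of radius $t$ centred on $M$ meets $M$ in volume at most $Ct^m$, and at least $t^m/C$ if $t\le1$. This holds for $k=1$ by compactness, and then for all $k$ by scaling. So for $r\le1\le R$,
$$\text{an $r$-separated subset of $M$ has at most $C(R/r)^m$ points in any ball of radius $R$.}\tag{2}$$
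In particular, every 1-separated set $\Lambda\subset X$ satisfies
$$\sum_{x\in\Lambda}e^{-d(x,y)/2}\le C\qquad(y\in X).\tag{3}$$

**Jets.** Let $\partial s$ and $\bar\partial s$ be the complex linear and antilinear parts of $\nabla s$. The jet $js=(s,\partial s)$ is a section of a Hermitian bundle $\mathcal J$ of complex rank $n+1$. The function $|js|$ is Lipschitz with constant $C\|s\|_{C^2}$.

We have $\partial(\kappa s)=\hat c\circ\partial s\circ dc$, and likewise for $\bar\partial$. So $j(\kappa s)(y)$ is the image of $js(cy)$ under an antilinear isometry $\mathcal J_{cy}\to\mathcal J_y$. For $y\in\mathbb RX$ this isometry is an involution. Its fixed space $\mathcal J_y^{\mathbb R}$ has real dimension $n+1$, and $j(\operatorname{Re}s)(y)$ is the orthogonal projection of $js(y)$ onto it.

Put $\|s\|=\|s\|_{C^2}+\sqrt k\,\|\bar\partial s\|_{C^0}$. A sequence of sections of $L^k$ is *asymptotically holomorphic* (AH) if $\|s\|$ is bounded. It is *uniformly transverse* if $|js|\ge\eta$ on $X$ for some constant $\eta>0$. For AH sequences and large $k$, this is equivalent to Donaldson's definition.

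**Theorem 1.** *Let $u$ be a real AH sequence and let $\varepsilon>0$. For large $k$ there are real, uniformly transverse sections $s$ with $\|s-u\|\le\varepsilon$.*

*Proof of Theorem A from Theorem 1.* Take $u=0$ and $Z_k=s^{-1}(0)$. Along $Z_k$ we have $|\partial s|\ge\eta$ and $|\bar\partial s|=O(k^{-1/2})$. So $\nabla s$ is onto, and $Z_k$ is a smooth invariant hypersurface dual to $c_1(L^k)=Nk[\tilde\omega]$. Its tangent spaces are $O(k^{-1/2})$-close to the complex hyperplanes $\ker\partial s$. Both $\omega$ and $\tilde\omega$ are nondegenerate on complex hyperplanes and induce the complex orientation there. These hyperplanes form a compact set, so for large $k$ both forms are symplectic on $Z_k$ and induce its orientation as a zero set. ∎

## 3. Peak sections

Fix $r_0$ smaller than the injectivity radius of $g_1$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to 1 near 0 and supported in $[0,r_0)$.

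For $x\in X$, a unitary basis of $T_xX$ gives $g_k$-normal coordinates $z\in\mathbb C^n$ on the ball $|z|<r_0\sqrt k$, with $|z(y)|=d(x,y)$. Trivialize $L^k$ on this ball by radial parallel transport of a unit vector. Let $V$ be the space of polynomials of degree at most 5 in $\mathbb C[z_1,\dots,z_n]$, with the Euclidean norm on coefficients. For $P\in V$ define
$$\sigma_x[P]=\chi(|z|/\sqrt k)\,P(z)\,e^{-|z|^2/2},$$
extended by zero to a section of $L^k$ on $X$.

**Lemma 2.**

(a) *For every $i\ge0$,*
$$|\nabla^i\sigma_x[P](y)|+\sqrt k\,|\nabla^i\bar\partial\sigma_x[P](y)|\le C_i|P|\,e^{-d(x,y)}.$$

(b) *If $d(x,y)\le1$, the map $Q\mapsto j\sigma_x[Q](y)$ is an isomorphism from affine polynomials to $\mathcal J_y$, with bounded inverse.*

*Proof.* In the coordinates $w=z/\sqrt k$, the metric $g_1$ is uniformly equivalent to the Euclidean one, and $g_1$ and $J$ are standard at 0. The curvature of $L$ at 0 is $\sum dw_a\wedge d\bar w_a$. So in the radial trivialization its connection form is $\frac12\sum(w_a\,d\bar w_a-\bar w_a\,dw_a)+O(|w|^2)$. By compactness, all these data have derivatives bounded uniformly in $x$.

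Now pass to $z$. The metric $g_k$, the structure $J$ and the connection of $L^k$ differ from the standard metric, the standard structure and
$$\nabla_0=d+\tfrac12\sum(z_a\,d\bar z_a-\bar z_a\,dz_a)$$
by terms that are $O(k^{-1/2}(1+|z|)^2)$, as is each of their derivatives. The derivatives of the cutoff are $O(k^{-1/2})$. In the flat model,
$$\nabla_0\big(Pe^{-|z|^2/2}\big)=\Big(dP-P\sum\bar z_a\,dz_a\Big)e^{-|z|^2/2}$$
is complex linear. Hence every term of $\nabla^i\sigma_x[P]$ and of $\sqrt k\,\nabla^i\bar\partial\sigma_x[P]$ is at most $|P|e^{-|z|^2/2}$ times a fixed polynomial in $|z|$. This proves (a).

For affine $Q$ and $|z|\le1$, the same formula shows that the flat jet has norm at least $|Q|/C$. The true jet differs from it by $O(k^{-1/2}|Q|)$. Both spaces have complex dimension $n+1$, so (b) follows. ∎

The next lemma says that real sections still produce enough jets.

**Lemma 3.** *Let $d(x,y)\le1$, and consider the real linear map $T(P)=j(\operatorname{Re}\sigma_x[P])(y)$ on $V$.*

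(a) *If $y\in\mathbb RX$, then $T:V\to\mathcal J^{\mathbb R}_y$ has a right inverse of norm at most $C$.*

(b) *If $d(y,cy)\ge\rho$, where $0<\rho\le1$, then $T:V\to\mathcal J_y$ has a right inverse of norm at most $C\rho^{-4}$.*

*Proof.* Given $\xi$ in the target, Lemma 2(b) gives an affine $Q$ with $j\sigma_x[Q](y)=\xi$ and $|Q|\le C|\xi|$. In case (a), $T(Q)=\xi$.

In case (b), if $cy$ lies outside the chart, put $P=Q$. Otherwise $|z(y)|\le1$ and $|z(cy)-z(y)|\ge\rho/C$. So there is a complex affine function $\ell$, with coefficients $O(1/\rho)$, equal to 0 at $z(y)$ and to 1 at $z(cy)$. Put
$$P=(1-\ell^2)^2\,Q\in V.$$
This polynomial has the same value and differential as $Q$ at $z(y)$, and has zero value and differential at $z(cy)$. In either situation $j\sigma_x[P](y)=\xi$ and $j\sigma_x[P](cy)=0$. Hence $T(2P)=\xi$, and $|P|\le C\rho^{-4}|\xi|$. ∎

## 4. From one point to all points

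**Lemma 4 (local lemma [EL]).** *Consider finitely many events $A_i$, each determined by a specified subfamily of a family of independent random variables. Suppose that each has probability at most $p$ and shares variables with at most $D$ of the others, where $D\ge1$. If $4pD\le1$, then with positive probability no $A_i$ occurs.*

*Proof.* Let $G_S$ be the event that no $A_l$ with $l\in S$ occurs. We show by induction on $|S|$ that $\Pr(A_i\cap G_S)\le2p\Pr(G_S)$ for $i\notin S$. Let $S'\subset S$ index the events that share no variable with $A_i$. The induction hypothesis, which is needed only if $S'\ne S$, gives
$$\Pr(G_S)\ge\Pr(G_{S'})-\sum_{l\in S\setminus S'}\Pr(A_l\cap G_{S'})\ge(1-2pD)\Pr(G_{S'})\ge\tfrac12\Pr(G_{S'}).$$
By independence, $\Pr(A_i\cap G_S)\le\Pr(A_i)\Pr(G_{S'})\le2p\Pr(G_S)$, as claimed. Therefore $\Pr(G_{S\cup\{i\}})\ge(1-2p)\Pr(G_S)$, and $1-2p>0$. ∎

Fix a maximal 1-separated set $\Lambda\subset X$. Let $(P_x)_{x\in\Lambda}$ be independent and uniformly distributed in the unit ball of $V$. Put $\bar d(x,y)=\min\{d(x,y),d(x,cy)\}$.

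**Proposition 5.** *Let $(M,m)$ be $(X,2n)$ or $(\mathbb RX,n)$, and let $Y\subset M$. Let $\mu:Y\to[0,\infty)$ be a function depending continuously on the $P_x$. Suppose that, for some constant $K$:*

(i) *$\mu$ is always $K$-Lipschitz;*

(ii) *changing one $P_x$ changes $\mu(y)$ by at most $Ke^{-\bar d(x,y)}$;*

(iii) *$\Pr(\mu(y)\le t)\le Kt^{m+1}$ for all $y\in Y$ and $0<t\le1$.*

*Then some choice of the $P_x$ gives $\mu\ge r$ on $Y$, where $r>0$ depends on $K$ but not on $k$.*

*Proof.* Let $r$ be small, put $R=2\log(1/r)$, and let $Y'$ be a maximal $r$-separated subset of $Y$. For $y\in Y'$, let $\mu'(y)$ be the value that $\mu(y)$ takes when every $P_x$ with $\bar d(x,y)>R$ is replaced by 0. By (ii) and (3),
$$|\mu(y)-\mu'(y)|\le Ke^{-R/2}\sum_{x\in\Lambda}e^{-\bar d(x,y)/2}\le K'r,$$
for a constant $K'\ge K+1$ independent of $r$.

Let $A_y$ be the event $\mu'(y)\le2K'r$. It implies $\mu(y)\le3K'r$, so by (iii) its probability is at most $p=K(3K'r)^{m+1}$.

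The event $A_y$ involves only the $P_x$ with $\bar d(x,y)\le R$. If it shares a variable with $A_{y'}$, then $y'$ is within $2R$ of $y$ or of $cy$. By (2), there are at most $D=C(R/r)^m$ such $y'\in Y'$. Thus
$$4pD=O\big(r\log^m(1/r)\big).$$
Fix $r$, independently of $k$, so small that $4pD\le1$.

By Lemma 4, some choice of the $P_x$ avoids every $A_y$. For this choice $\mu\ge K'r$ on $Y'$. Every point of $Y$ is within $r$ of $Y'$, so (i) gives $\mu\ge K'r-Kr\ge r$ on $Y$. ∎

## 5. Proof of Theorem 1

For a constant $0<\rho\le1$, put $Y_\rho=\{y\in X:d(y,cy)\ge\rho\}$.

**Claim.** *Let $Y$ be $\mathbb RX$ or $Y_\rho$. Given a real AH sequence $u$ and $\varepsilon>0$, there are a constant $\eta>0$ and real sections $s$ with $\|s-u\|\le\varepsilon$ and $|js|\ge\eta$ on $Y$.*

*Proof.* Put
$$s=u+\delta\sum_{x\in\Lambda}\operatorname{Re}\sigma_x[P_x].\tag{4}$$
Lemma 2(a) and (3) give $\|s-u\|\le C\delta$. Fix $\delta>0$ so that this is at most $\varepsilon$. We apply Proposition 5 to $\mu=|js|$, with $m=n$ if $Y=\mathbb RX$ and $m=2n$ if $Y=Y_\rho$. The constant $K$ may depend on $\delta$, $\rho$ and the bound for $\|u\|$.

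Condition (i) follows from the $C^2$ bound on $s$, and (ii) from Lemma 2(a).

For (iii), let $y\in Y$. Choose $x\in\Lambda$ with $d(x,y)\le1$, and condition on all the variables other than $P_x$. Then
$$js(y)=\xi_0+\delta\,T(P_x),$$
with $\xi_0$ fixed and $T$ as in Lemma 3. The orthogonal projection of $P_x$ to $(\ker T)^\perp$ has bounded density. By Lemma 3, the restriction of $T$ to that subspace has bounded inverse. So $js(y)$ has bounded density in $\mathcal J_y^{\mathbb R}\cong\mathbb R^{n+1}$ if $Y=\mathbb RX$, and in $\mathcal J_y\cong\mathbb R^{2n+2}$ if $Y=Y_\rho$. In both cases the dimension is at least $m+1$, which gives (iii). ∎

Apply the Claim on $\mathbb RX$. We obtain a real $s'$ with $\|s'-u\|\le\varepsilon/2$ and $|js'|\ge\eta_1$ on $\mathbb RX$. By (1) and the Lipschitz bound, there is a constant $\rho>0$ such that $|js'|\ge\eta_1/2$ outside $Y_\rho$. (If $\mathbb RX$ is empty, take $s'=u$ and $\rho=\eta_1=1$. Then $Y_\rho=X$ by (1).)

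Now apply the Claim to $s'$ on $Y_\rho$, with a tolerance so small that $\|s-s'\|\le\varepsilon/2$ and $|js-js'|\le\eta_1/4$. Then $|js|\ge\eta_2$ on $Y_\rho$ for some constant $\eta_2>0$, and $|js|\ge\eta_1/4$ elsewhere.

This proves Theorem 1, and hence Theorem A. ∎

## 6. The real part: proof of Theorem B

It remains to choose $u$ in Theorem 1. The choice in (a) follows [AGM], and parts (b) and (c) follow [G].

Over $\mathbb RX$ we have $L=L_0\otimes\overline{L_0}$. The section $a\otimes\bar a$, where $|a|=1$, is well defined, parallel and fixed by $\hat c$. Its $k$-th power identifies the restrictions of real sections with real functions on $\mathbb RX$.

For $x\in\mathbb RX$, define $\sigma_x$ using this unit vector and an orthonormal basis of $T_x\mathbb RX$. The shortest geodesic from $x$ to a real point of the chart is unique, so it lies in $\mathbb RX$. Hence $\mathbb RX$ is $\mathbb R^n$ in the chart. If $P$ has real coefficients, $\operatorname{Re}\sigma_x[P]$ restricts to the function $\chi(|z|/\sqrt k)P(z)e^{-|z|^2/2}$.

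**(a)** Let $u=\sum\operatorname{Re}\sigma_x[1]$, summed over a maximal 1-separated subset of $\mathbb RX$. It is AH by Lemma 2(a) and (3). All terms are nonnegative on $\mathbb RX$, so $u\ge e^{-1/2}>\frac12$ there. Apply Theorem 1 with $\varepsilon=\frac12$. Then $s>0$ on $\mathbb RX$.

**(b)** Let
$$u=\sum\operatorname{Re}\sigma_x\big[2(z_1^2+\dots+z_n^2)-1\big],$$
summed over a maximal $b$-separated subset of $\mathbb RX$, where $b>2$. The volume of $\mathbb RX$ is a positive constant times $k^{n/2}$, so this subset has at least $k^{n/2}/(Cb^n)$ points.

The term centred at $x$ equals $-1$ at $x$, and $e^{-1/2}$ on the unit sphere about $x$ in $\mathbb RX$. By (3), the other terms contribute at most $Ce^{-b/2}$ on the unit ball. Fix $b$ so that this is at most $\frac14$, and apply Theorem 1 with $\varepsilon=\frac14$. Then $s$ is negative at the centre of each of these disjoint balls and positive on its boundary. So each ball contains a whole component of $Z_k\cap\mathbb RX$.

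**(c)** Let $y$ be a real zero of $s$, and write $s|_{\mathbb RX}$ as a real function $f$ in a real unit frame near $y$. We have $|\partial s(y)|\ge\eta$, $\bar\partial s=O(k^{-1/2})$, and $T_yX=T_y\mathbb RX\otimes\mathbb C$. Hence $|df(y)|\ge1/C$.

Since $f$ is bounded in $C^2$, the implicit function theorem gives a box of fixed size about $y$ in which $f^{-1}(0)$ is a connected graph. Distinct components are therefore a fixed distance apart. As $\mathbb RX$ has volume $O(k^{n/2})$, there are $O(k^{n/2})$ of them. ∎

## 7. Vector bundles and pencils

This section is not needed for Theorems A and B.

### Other conditions on jets

Let $E$ be a Hermitian bundle of rank $q$ with a unitary connection, both preserved by an antilinear involution covering $c$. For a section $s$ of $E\otimes L^k$, put $j^1s=(s,\partial s)$ and $j^2s=(s,\partial s,\partial^2s)$. Here $\partial^2s$ is the symmetric complex bilinear part of $\nabla^2s$.

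Write jets in unitary frames as $(a_0,a_1)$ or $(a_0,a_1,a_2)$. For nonzero $\lambda\in(\mathbb C^q)^*$ and $v\in\mathbb C^n$, consider the linear conditions
$$\text{(I)}\quad a_0=0,\ \ \lambda a_1=0;\qquad\qquad\text{(II)}\quad\lambda a_0=0,\ \ \lambda a_1=0,\ \ \lambda a_2(v,\cdot)=0.$$
Let $\Sigma_1$ be the set of 1-jets satisfying (I) for some $\lambda$. For $q=2$, let $\Sigma_2$ be the set of 2-jets satisfying (I) or (II) for some $\lambda$ and $v$. These sets are closed and independent of the frames.

**Proposition 6.** *Let $h=1$, or let $h=q=2$. Let $u$ be a real sequence bounded in $C^{h+1}$, and let $\varepsilon>0$. Two perturbations of the form (4), with vector-valued polynomials of bounded degree, give real sections $s$ with $\|s-u\|\le\varepsilon$ and $\operatorname{dist}(j^hs,\Sigma_h)\ge\eta$ on $X$, for a constant $\eta>0$.*

The case $h=1$ gives [G, Proposition 2].

*Proof.* Trivialize $E$ radially too, and let $V$ consist of the $\mathbb C^q$-valued polynomials of degree at most 11. Lemma 2(a) is unchanged. Lemma 2(b) holds for $j^h$ with $\deg Q\le h$, because the flat jet is an invertible triangular function of the derivatives of $Q$ at $z(y)$. Lemma 3 then holds with $P=(1-\ell^3)^3Q$ and the bound $C\rho^{-9}$. As in Section 5, the random jet $j^hs(y)$ is bounded and has bounded density, among real jets if $y\in\mathbb RX$ and among all jets if $y\in Y_\rho$.

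Condition (I) defines subspaces of complex codimension $q+n$, parametrized by $\mathbb P^{q-1}$. Condition (II) defines subspaces of codimension $2n+1$, parametrized by $\mathbb P^1\times\mathbb P^{n-1}$. In both families the codimension exceeds the number of parameters by $n+1$.

The set $\Sigma_h^{\mathbb R}$ of real jets in $\Sigma_h$ has the same description over $\mathbb R$. Indeed, in (I) we can take $\lambda$ real. If a real jet satisfies (II) but not (I), then $a_0\neq0$, so $[\lambda]\in\mathbb P^1$ is real, and then $v$ can be taken real.

Take a $t$-net in each parameter space. Within a fixed ball, the $t$-neighbourhood of the whole family is covered by the $Ct$-neighbourhoods of the subspaces indexed by the net. So it has volume $O(t^{2n+2})$ for $\Sigma_h$, and volume $O(t^{n+1})$ among real jets for $\Sigma_h^{\mathbb R}$. This proves condition (iii) of Proposition 5 for
$$\mu=\operatorname{dist}(j^hs,\Sigma_h^{\mathbb R})\ \text{ on }\mathbb RX,\qquad \mu=\operatorname{dist}(j^hs,\Sigma_h)\ \text{ on }Y_\rho.$$
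Conditions (i) and (ii) follow from the $C^{h+1}$ bound and Lemma 2(a), using local unitary frames with bounded derivatives (real frames on $\mathbb RX$).

By compactness, bounded real jets that stay a fixed distance from $\Sigma_h^{\mathbb R}$ also stay a fixed distance from $\Sigma_h$. So the first perturbation gives a uniform lower bound for $\operatorname{dist}(j^hs,\Sigma_h)$ on $\mathbb RX$, and hence outside some $Y_\rho$. A sufficiently small second perturbation keeps half of that bound and gives one on $Y_\rho$. ∎

### Proof of Theorem C

Following [G], a *Lefschetz pencil* consists of a symplectic submanifold $B$ of codimension 4 and a surjection $F:X\setminus B\to\mathbb P^1$ that is a submersion outside a finite set $\Delta$, with these local models:

- near a point of $B$, we have $B=\{z_1=z_2=0\}$ and $F=z_2/z_1$;
- near a point of $\Delta$, we have $F=\text{const}+\sum z_a^2$ in an affine chart of $\mathbb P^1$.

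The complex structure of each chart must be compatible with $\omega$ at its centre. The pencil is *real* if $F\circ c=\bar F$.

Take $\tilde\omega=\omega$, and apply Proposition 6 with $E=\mathbb C^2$, $h=2$ and $u=0$. By Lemma 2(a), $s=(s_0,s_1)$ and $\sqrt k\,\bar\partial s$ are bounded in every $C^i$. By compactness there is a constant $\gamma>0$ such that, for all unit $\lambda$ and $v$,
$$|s|+|\lambda\partial s|\ge2\gamma,\qquad|\lambda s|+|\lambda\partial s|+|\lambda\partial^2s(v,\cdot)|\ge2\gamma.\tag{5}$$

Put $B=s^{-1}(0)$, $F=s_1/s_0$ and $\Delta=\{\partial F=0\}$. Where $|s|\le\gamma$, the map $\nabla s$ has a bounded right inverse and a nearly complex kernel. So $B$ is symplectic, and $F$ is a submersion on $\{0<|s|\le\gamma\}$. Also $|s|\ge2\gamma$ on $\Delta$, by (5).

We obtain the local models by two modifications, as in [D2]. Fix a smooth $\beta:[0,\infty)\to[0,1]$ equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$.

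*Near $B$.* Let $\nu$ be the symplectic orthogonal of $TB$. Polar decomposition on $TB$ and on $\nu$ gives a compatible structure $J'=J+O(k^{-1/2})$ on $TX|_B$ that preserves both. The $J'$-antilinear part $\Phi$ of $\nabla s|_B$ is $O(k^{-1/2})$ and vanishes on $TB$. Using parallel transport along normal geodesics, replace $s$ at $\exp\xi$, for $\xi\in\nu$, by
$$s-\big(1-\beta(|\xi|/t)\big)\Phi\xi .$$
Take $t$ small, depending on $k$. On the tube $|\xi|\le2t$ we then have $|s|\ge|\xi|/C$, while the correction has size $O(k^{-1/2}|\xi|)$ and derivative $O(k^{-1/2})$. So the zero set is still $B$, and $\nabla s$ is still onto on the tube.

Now $\nabla s$ is $J'$-linear along $B$. At a point of $B$, take the two components of $s$ in a local trivialization as $z_1,z_2$. Complete them to a chart whose differential at that point is $J'$-linear. This gives the first model.

*Near $\Delta$.* Consider a point $y$ where $|s|\ge\gamma$ and $|\partial F|\le|\bar\partial F|$. All critical points of $F$ and all points of $\Delta$ are of this kind. Rotate $\mathbb C^2$ unitarily so that $s_1(y)=0$. Then $\nabla s_1(y)=O(k^{-1/2})$. In normal coordinates on a ball of fixed radius about $y$, write
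$$f:=\frac{s_1}{s_0}=H+\psi,\qquad H(z)=\frac{\partial^2s_1(y)(z,z)}{2s_0(y)}.$$
The tensor $\nabla^2s_1(y)$ is symmetric because $s_1(y)=0$, and $\nabla\bar\partial s_1=O(k^{-1/2})$. So this tensor equals $\partial^2s_1(y)+O(k^{-1/2})$. Hence $\psi(0)=0$, the first two derivatives of $\psi$ at 0 are $O(k^{-1/2})$, and its third derivatives are bounded. By (5), $|dH(z)|\ge|z|/C$.

Thus $\partial f$, viewed as a map to $\mathbb C^n$, is $O(k^{-1/2})$ at 0, has uniformly invertible derivative there, and is bounded in $C^2$. By the inverse function theorem it has exactly one zero in a ball of fixed radius, at distance $O(k^{-1/2})$ from $y$. So $\Delta$ is uniformly separated, and every critical point of $F$ is $O(k^{-1/2})$-close to $\Delta$.

Around each $y\in\Delta$, replace $f$ by $H+\beta(|z|/\tau)\psi$, where $\tau$ is a small constant. On $\tau\le|z|\le2\tau$, the second term has differential at most $C(\tau^2+k^{-1/2})$, whereas $|dH|\ge\tau/C$. For large $k$ there is therefore no critical point in this shell. The new map $F$ has critical set exactly $\Delta$. Near each point of $\Delta$ it is holomorphic in $z$ with nondegenerate Hessian, so the holomorphic Morse lemma gives the second model.

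Neither modification depends on the frames or rotations chosen. Both therefore commute with the real structure, and $F\circ c=\bar F$ still holds.

Finally, $F$ is onto. If $n\ge2$, then $B$ is dual to $(2k[\omega])^2\neq0$, so it is nonempty, and the first model takes every value. If $n=1$, then $F$ is an open map on a closed surface. ∎
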